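\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ME}{\mathit{ME}}
\newcommand{\MCE}{\mathit{MCE}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{remark}{\bf Remark}
\newtheorem{proposition}{\bf Proposition}

\title{On the distance between the peaks of full-RSB spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to travel between near maxima of the spherical mixed even $p$-spin model with full replica symmetry breaking. We show that any two of them are joined by a path that stays within $\eta N$ of the maximum energy. When they are macroscopically apart, the shortest such path has length $\sqrt N\exp(\eta^{-1/2+o(1)})$, as $N\to\infty$ and then $\eta\to0$. This rests on a description of the landscape at all energies: we determine which finite sets of points, with prescribed overlaps and prescribed lower bounds on their energies, are present. They are exactly those generated by a continuous Gaussian martingale, and each of them can be found with a bounded number of gradient evaluations.
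\end{abstract}

\section{Introduction and main results}

This paper is about the shape of the high ground of a Gaussian function on a sphere of large dimension. We ask two questions. If we walk from one peak to another and are allowed to lose only a little height, how far must we walk? More generally, which arrangements of points can be placed above given heights?

Auffinger and Chen \cite{AC} raised the problem of traveling between the peaks of spherical spin glasses. For a class of models with one step of replica symmetry breaking, they proved that distinct peaks are separated by extensive barriers. For models with full replica symmetry breaking (FRSB), they proved that near maxima occur at every mutual distance, and they recorded the physicists' expectation that the barriers are small. Knowing the distances between pairs does not tell us whether a path exists, or what it looks like. We answer both of the above questions for the FRSB models of \cite{AC} without external field, at the scale of extensive energies.

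Let $S_N$ be the sphere of radius $\sqrt N$ in $\mathbb R^N$ and let $R(\sigma,\sigma')=\sigma\cdot\sigma'/N$ be the overlap. The Hamiltonian is
$$
H_N(\sigma)=\sum_{p\in2\mathbb N}\frac{c_p^{1/2}}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
$$
where the $g$'s are independent standard Gaussians, $c_p\ge0$, $\sum c_p=1$ and $\sum2^pc_p<\infty$. Its covariance is $N\xi(R(\sigma,\sigma'))$ with $\xi(s)=\sum c_ps^p$. Throughout we make the FRSB assumption of \cite[Theorem 4]{AC}:
\begin{equation}\label{FRSB}
\xi(s)\not\equiv s^2\quad\mbox{and}\quad\lambda:=1/\sqrt{\xi''}\ \mbox{ is concave on }(0,1].
\end{equation}
An example is $\xi(s)=(1-c)s^2+cs^4$ with small $c>0$. Under \eqref{FRSB}, Chen and Sen \cite[Proposition 2]{ChenSen} showed that $\max H_N/N$ converges to
$$
\ME=\int_0^1\sqrt{\xi''(s)}\,ds.
$$
The set of configurations near the maximum is
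$$
\cL(\eta)=\{\sigma\in S_N:H_N(\sigma)>N(\ME-\eta)\}.
$$

\subsection{The distance between two peaks}

For $\sigma^1,\sigma^2\in\cL(\eta)$, let $d_\eta(\sigma^1,\sigma^2)$ be the infimum of the lengths of the paths in $\cL(\eta)$ from $\sigma^1$ to $\sigma^2$, divided by $\sqrt N$. It is infinite if there is no such path. Our main result determines this distance.

\begin{theorem}[Distance between peaks]\label{thm1}
There exists $K>0$, depending only on $\xi$, with the following property. For any $\rho\in(0,1)$ and all sufficiently small $\eta>0$, there exists $\eta'\in(0,\eta)$ such that both statements below hold with probability tending to one as $N\to\infty$.
\begin{itemize}
\item[$(i)$] For all $\sigma^1,\sigma^2\in\cL(\eta)$ with $R(\sigma^1,\sigma^2)\le1-\rho$,
$$
d_\eta(\sigma^1,\sigma^2)\ge\exp\Bigl(\eta^{-1/2}e^{-7\sqrt{\log(1/\eta)}}\Bigr).
$$
\item[$(ii)$] For all $\sigma^1,\sigma^2\in\cL(\eta')$,
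$$
d_\eta(\sigma^1,\sigma^2)\le\exp\bigl(K\eta^{-1/2}\bigr).
$$
\end{itemize}
\end{theorem}

Thus $\log d_\eta=\eta^{-1/2+o(1)}$ for every pair of well separated peaks, and the exponent depends neither on the mixture nor on the overlap. The barriers between peaks are indeed $o(N)$, but only along extremely long paths. For large fixed $L$, the best path of length $L\sqrt N$ descends by $N(\log L)^{-2+o(1)}$. Since $(i)$ concerns all paths, it bounds the travel time of any motion of bounded speed in $\cL(\eta)$, however that motion is computed.

\begin{remark}\rm
Here $\eta$ is fixed as $N\to\infty$, so Theorem \ref{thm1} does not identify the subextensive order of the barrier. For the Ising Sherrington--Kirkpatrick model that order is predicted to be $N^{1/3}$ \cite{RM,AM}. Our exponent is consistent with this prediction: if $\cL(\eta)$ holds only $e^{O(\eta N)}$ distinct states, a path of length $\exp(\eta^{-1/2})$ fits in it only when $\eta N\gtrsim N^{1/3}$. This extrapolation is heuristic and is not proved here.
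\end{remark}

\subsection{The patterns present in the landscape}

Functions of one variable are applied to matrices entrywise, and $\preceq$ is the positive semidefinite order. The {\it pattern} of $\sigma^1,\dots,\sigma^n\in S_N$ is the pair $(C,E)$ with $C_{ab}=R(\sigma^a,\sigma^b)$ and $E_a=H_N(\sigma^a)/N$.

Let $\cA_n$ be the set of pairs $(C,E)$, with $C$ an $n\times n$ correlation matrix and $E\in\mathbb R^n$, for which there is a continuous $\preceq$-nondecreasing path of $2n\times2n$ matrices
\begin{equation}\label{G}
G_t=\begin{pmatrix}Q_t&\Theta_t\\ \Theta_t^T&\xi'(Q_t)\end{pmatrix},\quad 0\le t\le1,
\end{equation}
such that $G_0=0$, $Q_1=C$ and $\Theta_1(a,a)\ge E_a$ for all $a$. Equivalently, there is a continuous Gaussian martingale $(M_t,Z_t)$ in $\mathbb R^n\times\mathbb R^n$, started at zero, with
$$
\mathrm{Cov}(Z_t)=\xi'(\mathrm{Cov}(M_t)),\qquad\mathrm{Cov}(M_1)=C,\qquad\e M_1^aZ_1^a\ge E_a.
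$$

\begin{theorem}[Patterns]\label{thm2}
Let $n\ge1$ and $\eps>0$.
\begin{itemize}
\item[$(i)$] For each $(C,E)\in\cA_n$ there is a randomized algorithm, which evaluates $\nabla H_N$ a number of times independent of $N$, whose output $\sigma^1,\dots,\sigma^n\in S_N$ satisfies
$$
|R(\sigma^a,\sigma^b)-C_{ab}|\le\eps,\qquad H_N(\sigma^a)\ge N(E_a-\eps)\qquad\mbox{for all }a,b
$$
with probability tending to one.
\item[$(ii)$] There exists $K>0$ such that, with probability at least $1-Ke^{-N/K}$, the pattern of every $n$-tuple in $S_N$ is entrywise within $\eps$ of an element of $\cA_n$.
\end{itemize}
\end{theorem}

So the limiting geometry of all superlevel sets is given by $\cA_n$, and every arrangement of points that exists above given heights can be constructed efficiently. For $n=1$ this is the formula for $\ME$ together with Subag's theorem \cite{Subag} that a near maximum can be found in polynomial time. It also contains the existence of pairs of near maxima with any overlap \cite{AC} and of ultrametric trees of near maxima \cite{Subag}. The substance is in $(ii)$, where $C$ is arbitrary. We need this generality because the points of a path are never ultrametric.

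\begin{remark}\rm
The concavity in \eqref{FRSB} cannot be dropped from Theorem \ref{thm2}$(ii)$. For any mixture, the largest $E$ allowed by $\cA_1$ is $\int_0^1\sqrt{\xi''}$. By \cite{ChenSen,JT}, the limiting maximum energy is the minimum of $\frac12\int_0^1(\xi''\phi+1/\phi)$ over positive, nonincreasing, concave $\phi$. The two agree only if $\lambda$ is concave.
\end{remark}

\subsection{Ideas of the proof}

The starting point is Guerra's RSB bound \cite{Guerra} for $n$ coupled copies of the model, due to Panchenko and Talagrand \cite{PT}. Ko \cite{Ko1,Ko2} proved that it is sharp and put it in Crisanti--Sommers form, Auffinger and Zhou \cite{AZ} treated zero temperature, and H.-B. Chen \cite{HBC} recently treated nonconvex vector models. These formulas involve a matrix valued order parameter, and to use them for a long chain of points we must understand the minimizer. We show that under \eqref{FRSB} it has no jumps, for any $C$. For $n=1$ this is the classical comparison of an affine function with a concave one \cite{CS,Tal06,JT}. For matrices, we combine the stability inequalities at the two ends of a jump through the integral representation of the matrix geometric mean \cite{KA}. A minimizer without jumps yields a path \eqref{G}. The algorithm in the other direction is a vector form of the incremental methods of \cite{Subag,Montanari,AMS,HS}.

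For Theorem \ref{thm1}$(i)$, the martingale expresses the energy deficit of each point as an integral of squares. If two points have reached squared distance $\delta$, keeping their increments correlated costs about $\delta^2$ per unit time. This is a form of disorder chaos. A connected chain must either pay this cost or double its number of points in each time $\delta$. Taking $\delta^2=\eta$ explains the exponent. The delicate step is to charge the costs from all scales to a single point. The cost of one violation of ultrametricity was studied in physics in \cite{FPV}.

For Theorem \ref{thm1}$(ii)$, an explicit martingale connects one pair of peaks. We pass from one pair to all pairs using the log-concavity of the disorder conditioned on a Gibbs sample. That property was introduced by Aronow and Lopatto \cite{AL}; see also \cite{CHI}.

\section{RSB bound for the maximum coupled energy}

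This section collects some preliminary facts and derives the RSB bound in the form that we need, together with the optimality conditions for its minimizer.

\subsection{Preliminaries}

The letters $K$ and $c$ denote positive constants independent of $N$, which may change from line to line. We write $\la A,B\ra=\tr AB^T$ and $|A|=\max|A_{ab}|$. By the Schur product theorem, $0\preceq A\preceq B$ implies $\psi(A)\preceq\psi(B)$ for each power series $\psi$ with nonnegative coefficients.

A concave function on $(0,1]$ is bounded above, so $c_2>0$. Hence $\lambda$ is even, analytic and nonconstant on $[-1,1]$, with $\lambda''\le0$. It is therefore strictly concave on $[-1,1]$.

We always parametrize \eqref{G} so that $\tr Q_t=nt$. Then $G_t$ is Lipschitz, with a constant depending only on $n$ and $\xi$. By the Arzel\`a--Ascoli theorem, $\cA_n$ is closed.

We use two standard estimates. First, there is $K_0$ such that, with probability at least $1-Ke^{-N/K}$,
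\begin{equation}\label{Lip}
\|\nabla H_N(x)\|\le K_0\sqrt N\quad\mbox{whenever }\|x\|\le1.1\sqrt N.
\end{equation}
This is \cite[Corollary 59]{BSZ} after rescaling. Second, tilt the law of $H_N$ by a density proportional to $e^{-\Phi}$, where $\Phi$ is convex and Lipschitz on $C(S_N)$; the case $\Phi=0$ is allowed. Under the tilted law, every $F$ that is $1$-Lipschitz in the supremum norm satisfies
\begin{equation}\label{conc}
\p(F-\e F\ge t)\le e^{-t^2/2N},\qquad t\geq 0.
\end{equation}
For finite mixtures this is concentration for uniformly log-concave measures \cite{Ledoux}, and the general case follows by truncation.

\subsection{The bound and its minimizer}

Fix a positive definite correlation matrix $C$ and weights $w\in[1,\infty)^n$. For $N\ge n$, set
$$
\MCE_N(C,w)=\frac1N\e\max\Bigl\{\sum_aw_aH_N(\sigma^a):R(\sigma^a,\sigma^b)=C_{ab}\mbox{ for all }a,b\Bigr\}.
$$
Let $W=\diag(w)$ and $f(Q)=\sum_{a,b}w_aw_b\xi(Q_{ab})$, so that $\nabla f(Q)=W\xi'(Q)W$. Fix $\tau\in(0,1/2)$ and $k\ge3$, and let
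$$
y_j=\tau+(j-1)\tau^2,\qquad1\le j\le k.
$$
The variables are a matrix $\chi\succ0$ and a sequence $0=Q_0\preceq Q_1\preceq\dots\preceq Q_k=C$. Put
$$
D_j=Q_j-Q_{j-1},\qquad\Sigma_j=\nabla f(Q_j),\qquad\Lambda_j=\chi+\sum_{i>j}y_iD_i,
$$
and define the Crisanti--Sommers functional $\cP$ by
\begin{equation}\label{P}
2\cP=\la\Sigma_k,\chi\ra+\sum_{j=1}^ky_j\bigl(f(Q_j)-f(Q_{j-1})\bigr)+\sum_{j=1}^k\frac1{y_j}\log\frac{\det\Lambda_{j-1}}{\det\Lambda_j}.
\end{equation}

\begin{proposition}\label{prop1}
The functional $\cP$ attains its minimum. At any minimizer the following hold.
\begin{itemize}
\item[$(i)$] For $1\le j\le k$,
\begin{equation}\label{stat}
\Sigma_j-\Sigma_{j-1}=\Lambda_j^{-1}D_j\Lambda_{j-1}^{-1}=\bigl(\Lambda_j^{-1}-\Lambda_{j-1}^{-1}\bigr)/y_j.
\end{equation}
\item[$(ii)$] If $1\le j<k$ and either $0\preceq X\preceq D_j$ or $0\preceq X\preceq D_{j+1}$, then
\begin{equation}\label{stab}
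\sum_{a,b}w_aw_b\,\xi''(Q_j(a,b))X_{ab}^2\le(1+\tau)\tr\bigl[(\Lambda_j^{-1}X)^2\bigr].
\end{equation}
\item[$(iii)$] $\MCE_N(C,w)\le\cP$ for all $N\ge n$.
\end{itemize}
\end{proposition}

Versions of $(i)$ and $(iii)$ appear in \cite{PT,Ko2,AZ}. We include the proofs because the $D_j$ may be singular.

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
All terms in \eqref{P} are nonnegative. Since $\Sigma_k\succeq2c_2WCW$, the first is at least $c\tr\chi$. The last sum is at least $y_k^{-1}\log\det(I+y_1\chi^{-1}C)$. Thus a bound on $\cP$ confines $\chi$ to a compact set of positive definite matrices, uniformly in $w$, and the minimum is attained.

{\bf Step 1:} We prove $(i)$. The second equality in \eqref{stat} holds by definition of $\Lambda_j$. Set
$$
\Psi_j=\Sigma_j-\sum_{i\le j}\Lambda_i^{-1}D_i\Lambda_{i-1}^{-1},
$$
so that $\Psi_0=0$. The gradient of $2\cP$ in $\chi$ is $\Psi_k$, hence $\Psi_k=0$. For $1\le j<k$, adding $X$ to $Q_j$ subtracts $y_{j+1}X$ from $\Lambda_j$ and $\tau^2X$ from each $\Lambda_i$ with $i<j$. It follows that the gradient of $2\cP$ in $Q_j$ is $-\tau^2\Psi_j$.

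The constraints $D_j\succeq0$, $\sum D_j=C$ are strictly feasible. The Karush--Kuhn--Tucker conditions therefore give matrices $Y_j\succeq0$ with
$$
Y_jD_j=0,\qquad Y_{j+1}-Y_j=\tau^2\Psi_j.
$$
Because $Y_jD_j=0$, the matrix $U_j=\Lambda_jY_j\Lambda_j\succeq0$ also equals $\Lambda_{j-1}Y_j\Lambda_j$ and $\Lambda_{j-1}Y_j\Lambda_{j-1}$. In particular $\la U_j,\Lambda_j^{-1}D_j\Lambda_{j-1}^{-1}\ra=\tr Y_jD_j=0$. Summing by parts,
$$
0\le\sum_j\la U_j,\Sigma_j-\Sigma_{j-1}\ra=\sum_j\la U_j,\Psi_j-\Psi_{j-1}\ra=-\tau^2\sum_{j<k}\tr(\Lambda_j\Psi_j\Lambda_j\Psi_j).
$$
So every $\Psi_j$ vanishes, which is $(i)$.

{\bf Step 2:} We prove $(ii)$. One of the perturbations $Q_j\pm tX$ is feasible for small $t>0$. The first derivative of $2\cP$ vanishes by Step 1, so the second is nonnegative. Let $F_i=\tr[(\Lambda_i^{-1}X)^2]$, which is nonnegative and nondecreasing in $i$. The middle sum of \eqref{P} contributes $-\tau^2$ times the left side of \eqref{stab}. The last sum contributes
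$$
\tau^2\frac{y_{j+1}}{y_j}F_j+\tau^4\Bigl(-\frac{F_0}{y_1}+\sum_{i=1}^{j-1}\Bigl(\frac1{y_i}-\frac1{y_{i+1}}\Bigr)F_i\Bigr)\le\tau^2\Bigl(1+\frac{\tau^2}{y_1}\Bigr)F_j.
$$
As $y_1=\tau$, this gives \eqref{stab}.

{\bf Step 3:} We prove $(iii)$. Consider the tree with leaves $\alpha\in\mathbb N^k$. Label the children of each vertex at depth $j-1$ by the points of an independent Poisson process of intensity $y_je^{-y_jx}dx$, and let $e_\alpha$ be the sum of the labels along $\alpha$. Let $V_\alpha$ be a fixed function of independent marks along $\alpha$, whose laws depend only on the depth. The shift invariance of these Poisson processes gives the usual cascade identity
$$
\e\max_\alpha(e_\alpha+V_\alpha)=\e\max_\alpha e_\alpha+V_0,
$$
where $V_k=V_\alpha$, $V_{j-1}=y_j^{-1}\log\e_je^{y_jV_j}$, and $\e_j$ integrates the mark at depth $j$.

Let $\theta_j=\la\Sigma_j,Q_j\ra-f(Q_j)$, which is nondecreasing in $j$. Let $\zeta_\alpha$ be the sum of centered Gaussian marks of variances $N(\theta_j-\theta_{j-1})$. Let $z_\alpha$ be the sum of $n\times N$ marks with independent $N(0,\Sigma_j-\Sigma_{j-1})$ columns. View $\sigma=(\sigma^a)$ as an $n\times N$ matrix with $\sigma\sigma^T=NC$. The Gaussian processes
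$$
\sum_aw_aH_N(\sigma^a)+\zeta_\alpha\qquad\mbox{and}\qquad\la z_\alpha,\sigma\ra
$$
have equal variances. The first has the larger covariances, since convexity of $\xi$ gives $f(A)+\theta_j\ge\la\Sigma_j,A\ra$ whenever $|A|\le1$. By the Sudakov--Fernique inequality, the first has the smaller expected maximum, also after $e_\alpha$ is added to both.

Now use $\la z,\sigma\ra\le\frac N2\la\chi^{-1},C\ra+\frac12\la z,\chi z\ra$. By \eqref{stat}, $\Lambda_j^{-1}-y_j(\Sigma_j-\Sigma_{j-1})=\Lambda_{j-1}^{-1}\succ0$. So the $j$th step of the recursion sends $\frac12\la z,\Lambda_jz\ra$ to $\frac12\la z,\Lambda_{j-1}z\ra+\frac N{2y_j}\log(\det\Lambda_{j-1}/\det\Lambda_j)$. We obtain
$$
2\MCE_N(C,w)\le\la\chi^{-1},C\ra-\sum_jy_j(\theta_j-\theta_{j-1})+\sum_j\frac1{y_j}\log\frac{\det\Lambda_{j-1}}{\det\Lambda_j}.
$$
Finally, \eqref{stat} shows that the $j$th increment of $\la\Lambda_j^{-1},Q_j\ra-\la\Sigma_j,\Lambda_j\ra$ is $y_j$ times the $j$th increment of $\la\Sigma_j,Q_j\ra$. Summing over $j$ shows that the right side above equals $2\cP$.
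\end{proof}

\section{Control of the patterns}

In this section we prove Theorem \ref{thm2}, beginning with its second part.

\subsection{Proof of Theorem \ref{thm2}$(ii)$}

We deduce it from the following statement about weighted sums of energies.

\begin{proposition}\label{prop2}
Let $C\succ0$ be a correlation matrix, let $(C,E)\notin\cA_n$ and let $\eps>0$. There exists $w\in[1,\infty)^n$ such that $\MCE_N(C,w)\le\sum_aw_a(E_a+\eps)$ for all $N\ge n$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm2}$(ii)$]
On the event \eqref{Lip}, all patterns lie in a fixed compact set. It thus suffices to show that each $(C,E)\notin\cA_n$ has a neighborhood that contains no pattern, outside an event of exponentially small probability.

Since $\cA_n$ is closed, for small $\gamma>0$ the pair
$$
C'=(1-\gamma)C+\gamma I,\qquad E_a'=E_a-(2K_0+3)\sqrt\gamma
$$
is not in $\cA_n$. Take $w$ from Proposition \ref{prop2} for $(C',E')$ and $\eps=\sqrt\gamma$.

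Suppose that $(\sigma^a)$ has overlap matrix $C''$ with $\|C''-C\|_{op}\le\gamma$, and that $H_N(\sigma^a)\ge N(E_a-\sqrt\gamma)$ for all $a$. Then $C'-(1-\gamma)C''\succeq0$. For $N\ge2n$, choose vectors $v^a$ with this overlap matrix, orthogonal to all the $\sigma^b$. The points $\sqrt{1-\gamma}\,\sigma^a+v^a$ have overlap matrix $C'$ and are within $2\sqrt{\gamma N}$ of $\sigma^a$. On \eqref{Lip}, their energies are at least $N(E_a'+2\sqrt\gamma)$. So the maximum defining $\MCE_N(C',w)$ exceeds its mean by $N\sqrt\gamma\sum w_a$. By \eqref{conc}, this has exponentially small probability.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop2}]
Suppose that no such $w$ exists. We construct a path \eqref{G} for $(C,E)$, which is a contradiction. Fix $M\ge1$ and let $k$ be the first index with $y_k\ge M$. In this proof, constants may depend on $\xi,C,E,\eps$, but not on $\tau$ or $M$.

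By Proposition \ref{prop1}$(iii)$, for all values of $(w,\chi,Q)$,
$$
\mathcal J:=\cP-\sum_aw_aE_a\ge\eps\sum_aw_a.
$$
Hence $\mathcal J$ has a minimizer jointly in $w\in[1,\infty)^n$, $\chi$ and $(Q_j)$. We work at this minimizer, where \eqref{stat} and \eqref{stab} hold. The trial point $w_a=1$, $\chi=I$, $D_1=C$ gives $\mathcal J\le K$, so $w_a\le K$ and $\cP\le K$. Since $w_a$ is free to increase,
\begin{equation}\label{wder}
E_a\le\partial_{w_a}\cP=\sum_bw_b\Bigl(\xi'(C_{ab})\chi_{ab}+\sum_jy_j\bigl(\xi(Q_j(a,b))-\xi(Q_{j-1}(a,b))\bigr)\Bigr).
\end{equation}

The first three steps show that all the increments are small. For a given $j$, write $D=D_j$ and
$$
A_+=D^{1/2}\Lambda_j^{-1}D^{1/2},\qquad A_-=D^{1/2}\Lambda_{j-1}^{-1}D^{1/2}=A_+(I+y_jA_+)^{-1}.
$$
These matrices commute. Here powers and roots are matrix powers and roots. By \eqref{stat},
\begin{equation}\label{secant}
\tr A_+A_-=\sum_{a,b}w_aw_bD_{ab}\bigl(\xi'(Q_j(a,b))-\xi'(Q_{j-1}(a,b))\bigr)\le K.
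\end{equation}

{\bf Step 1:} Let $1<j<k$. Put $\alpha_{ab}=\xi''(Q_j(a,b))$ and $\beta_{ab}=\xi''(Q_{j-1}(a,b))$. For $t>0$, define
$$
X=D^{1/2}\frac{t^2A_-^2}{A_+^2+t^2A_-^2}D^{1/2},
$$
where fractions of $A_\pm$ are taken on their common range. Then $0\preceq X\preceq D$. Apply \eqref{stab} to $X$ at level $j$ and to $D-X$ at level $j-1$. This gives the second inequality in
\begin{align*}
\sum_{a,b}w_aw_b\frac{t^2\alpha_{ab}\beta_{ab}}{\alpha_{ab}+t^2\beta_{ab}}D_{ab}^2
&\le\sum_{a,b}w_aw_b\bigl(\alpha_{ab}X_{ab}^2+t^2\beta_{ab}(D-X)_{ab}^2\bigr)\\
&\le(1+\tau)\tr\frac{t^2A_+^2A_-^2}{A_+^2+t^2A_-^2}.
\end{align*}
The first inequality follows by minimizing over each real number $X_{ab}$. Divide by $t^2$ and integrate, using $\frac2\pi\int_0^\infty\frac{\alpha\beta}{\alpha+t^2\beta}dt=\sqrt{\alpha\beta}$. We get
$$
\sum_{a,b}w_aw_b\sqrt{\alpha_{ab}\beta_{ab}}\,D_{ab}^2\le(1+\tau)\tr A_+A_-.
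$$
Together with \eqref{secant}, this reads $\sum_{a,b}w_aw_b\,\Omega(Q_{j-1}(a,b),Q_j(a,b))\le K\tau$, where
$$
\Omega(r,s)=(s-r)^2\Bigl(\frac1{\lambda(r)\lambda(s)}-\int_0^1\frac{du}{\lambda((1-u)r+us)^2}\Bigr).
$$
Note that $\int_0^1((1-u)\lambda(r)+u\lambda(s))^{-2}du=1/(\lambda(r)\lambda(s))$. By strict concavity of $\lambda$, the continuous function $\Omega$ is therefore positive off the diagonal of $[-1,1]^2$. Hence $\max_{1<j<k}|D_j|\to0$ as $\tau\to0$.

{\bf Step 2:} Let $j=1$. By \eqref{secant}, each eigenvalue $\nu$ of $A_+$ satisfies $\nu^2/(1+\tau\nu)\le K$. So $\nu\le K$ and $\tr A_+^2\le\tr A_+A_-+K\tau$. Now \eqref{stab} with $X=D=Q_1$ and \eqref{secant} give
$$
\sum_{a,b}w_aw_b\bigl(D_{ab}^2\,\xi''(D_{ab})-D_{ab}\,\xi'(D_{ab})\bigr)\le K\tau.
$$
Since $s^2\xi''(s)-s\xi'(s)=\sum p(p-2)c_ps^p>0$ for $s\ne0$, we have $|D_1|\to0$ as $\tau\to0$.

{\bf Step 3:} Let $j=k$. Keeping only the quadratic term of $\xi$ and using the Schur product theorem,
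$$
K\ge y_k\bigl(f(C)-f(Q_{k-1})\bigr)\ge Mc_2\sum_{a,b}w_aw_bC_{ab}D_k(a,b)\ge cM\tr D_k.
$$
Thus $|D_k|\le K/M$. Also $\sum_j|D_j|\le n$ and $y_j\le M+1$. Letting $\tau\to0$ and then $M\to\infty$, we conclude that
\begin{equation}\label{mesh}
\max_j|D_j|\to0\quad\mbox{and}\quad\sum_jy_j|D_j|^2\to0.
\end{equation}

{\bf Step 4:} Let $S_j=\xi'(Q_j)-\xi'(Q_{j-1})\succeq0$. By \eqref{stat},
$$
D_j-\Lambda_jWS_jW\Lambda_j=y_jD_j\Lambda_{j-1}^{-1}D_j\succeq0,\qquad\mbox{so}\qquad
\begin{pmatrix}D_j&\Lambda_jWS_j\\S_jW\Lambda_j&S_j\end{pmatrix}\succeq0.
$$
Summation by parts gives
$$
\sum_j(\Lambda_jWS_j)_{aa}=\sum_bw_b\Bigl(\xi'(C_{ab})\chi_{ab}+\sum_jy_j\,\xi'(Q_{j-1}(a,b))D_j(a,b)\Bigr).
$$
By \eqref{wder} and Taylor's formula, this is at least $E_a-K\sum_jy_j|D_j|^2$.

Place the partial sums of the block matrices at the times $\tr Q_j/n$ and interpolate linearly. The resulting paths are nondecreasing and uniformly Lipschitz. By \eqref{mesh}, a subsequential limit has the form \eqref{G}, with $Q_1=C$ and $\Theta_1(a,a)\ge E_a$. So $(C,E)\in\cA_n$, the desired contradiction.
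\end{proof}

\subsection{Proof of Theorem \ref{thm2}$(i)$}

\begin{proof}[\bf Proof of Theorem \ref{thm2}$(i)$]
Fix a large $k$. Let $D_j,T_j,S_j$ be the increments of $Q_t,\Theta_t,\xi'(Q_t)$ over $[(j-1)/k,j/k]$. Write $\|\cdot\|_1$ for the trace norm. Since translations are continuous in $L^1$,
$$
\eps_k:=\sum_{j<k}\|S_{j+1}-S_j\|_1\to0\quad\mbox{as }k\to\infty.
$$

For $1\le j<k$, write the $(j+1)$th increment of the martingale as $(u,S_{j+1}^{1/2}g)$, with $(u,g)$ jointly Gaussian and $g$ standard. Put $z=S_j^{1/2}g$. Regress $u$ on $z$ to get $u=L_jz+\zeta$, where $\zeta$ is independent of $z$ and has covariance $\Gamma_j=D_{j+1}-L_jS_jL_j^T$. The Powers--St\o rmer inequality states that $\|A^{1/2}-B^{1/2}\|_{HS}^2\le\|A-B\|_1$. Since $(L_jS_j)_{aa}=\e u_az_a$, it gives, with Cauchy--Schwarz,
\begin{equation}\label{gain}
\sum_{j<k}(L_jS_j)_{aa}\ge\sum_{j<k}T_{j+1}(a,a)-\sqrt{n\eps_k}\ge E_a-\frac Kk-\sqrt{n\eps_k}.
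\end{equation}

The algorithm builds vectors $u_j^a\in\mathbb R^N$ and their partial sums $m_j^a=\sum_{i\le j}u_i^a$. Let $V_j$ be the span of all $u_i^a$ with $i\le j$, and let $\Pi_j$ be the projection onto $V_j$. Start with $(u_1^a)_a$ Gaussian with covariance $D_1\otimes I$. For $1\le j<k$, set
$$
z_j^a=(I-\Pi_j)\bigl(\nabla H_N(m_j^a)-\nabla H_N(m_{j-1}^a)\bigr),\qquad u_{j+1}^a=\sum_bL_j(a,b)z_j^b+\zeta_j^a,
$$
where $(\zeta_j^a)_a$ is fresh Gaussian noise with covariance $\Gamma_j\otimes(I-\Pi_j)$. Note that $u_{j+1}^a\perp V_j$.

Let $\mathcal F_{j-1}$ be generated by $u_1,\dots,u_j$ and by the restrictions of $H_N$ and $\nabla H_N$ to $V_{j-1}$. In a basis adapted to $V_{j-1}$, only those coefficients of $H_N$ with at most one index outside $V_{j-1}$ have been revealed. By induction and rotation invariance, the others keep their Gaussian law given $\mathcal F_{j-1}$. Therefore, given $\mathcal F_{j-1}$, the remainder
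$$
\tilde H_j(x)=H_N(x)-H_N(\Pi_{j-1}x)-\nabla H_N(\Pi_{j-1}x)\cdot(x-\Pi_{j-1}x)
$$
is a centered Gaussian process. Its covariance at $x,x'$ is $N(\xi(r)-\xi(r_0)-\xi'(r_0)(r-r_0))$, where $r=R(x,x')$ and $r_0=R(\Pi_{j-1}x,\Pi_{j-1}x')$.

We have $z_j^a=(I-\Pi_j)\nabla\tilde H_j(m_j^a)$. So these vectors are conditionally centered Gaussian, with cross-covariances
$$
\bigl(\xi'(R(m_j^a,m_j^b))-\xi'(R(m_{j-1}^a,m_{j-1}^b))\bigr)(I-\Pi_j).
$$
By induction on $j$ and the law of large numbers, the following limits hold in probability:
$$
R(m_j^a,m_j^b)\to Q_{j/k}(a,b),\qquad\frac{\tilde H_j(m_j^a)}N\to0,\qquad R(z_i^a,u_{j+1}^a)\to1_{\{i=j\}}(L_jS_j)_{aa}\quad(i\le j).
$$
Since $\nabla H_N(0)=0$, we have $\nabla H_N(m_j^a)\cdot u_{j+1}^a=\sum_{i\le j}z_i^a\cdot u_{j+1}^a$. Consequently
$$
\frac{H_N(m_k^a)}N=\frac1N\sum_{j\le k}\bigl(\tilde H_j(m_j^a)+\nabla H_N(m_{j-1}^a)\cdot u_j^a\bigr)\to\sum_{j<k}(L_jS_j)_{aa}.
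$$
The algorithm returns $\sqrt N\,m_k^a/\|m_k^a\|$. For large $k$, the claim follows from \eqref{gain} and \eqref{Lip}.
\end{proof}

\section{Establishing the distance between peaks}

We now prove Theorem \ref{thm1}. The lower bound uses Theorem \ref{thm2}$(ii)$ and the upper bound uses Theorem \ref{thm2}$(i)$. In this section $K$ and $c$ depend only on $\xi$.

\subsection{The lower bound}

Set $\ell=\sqrt{\log(1/\eta)}$. The lower bound reduces to a deterministic statement about $\cA_{n+1}$.

\begin{proposition}\label{prop3}
Let $\rho\in(0,1)$ and let $\eta$ be small enough, depending on $\xi$ and $\rho$. Suppose that $(C,E)\in\cA_{n+1}$, indexed by $0,\dots,n$, satisfies
$$
E_a\ge\ME-2\eta,\qquad C_{a,a+1}\ge1-2\eta,\qquad C_{0,n}\le1-\rho/2
$$
for all $a$. Then $\log_2(n+1)\ge\frac\rho7\eta^{-1/2}e^{-6.5\ell}$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm1}$(i)$]
Let $L=\exp(\eta^{-1/2}e^{-7\ell})$ and $n=\lceil L/\sqrt\eta\rceil$, which do not depend on $N$. If $d_\eta(\sigma^1,\sigma^2)<L$, there is a chain of $n+1$ points of $\cL(\eta)$ from $\sigma^1$ to $\sigma^2$ with steps at most $\sqrt{\eta N}$. On the event of Theorem \ref{thm2}$(ii)$ with $\eps=\eta$, this yields a pair $(C,E)$ as in Proposition \ref{prop3}. But $\log_2(n+1)\le2\eta^{-1/2}e^{-7\ell}$, a contradiction for small $\eta$.
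\end{proof}

To prove Proposition \ref{prop3}, fix the martingale $(M_t,Z_t)$ associated with $(C,E)$. Put
$$
q_a(t)=Q_t(a,a),\qquad\varrho_t(a,b)=\|M_t^a-M_t^b\|_{L^2}.
$$
The pseudometric $\varrho_t$ is continuous and nondecreasing in $t$. It satisfies $\varrho_t(a,a+1)\le2\sqrt\eta$ and $|q_a(t)-q_b(t)|\le2\varrho_t(a,b)$. We write $\diam_t$ for the diameter in $\varrho_t$.

We need two lemmas. The first says that separated points can have correlated increments only at a cost in energy.

\begin{lemma}\label{lem1}
There are functions $\kappa_a\ge0$ with $\int_0^1\kappa_a^2dt\le K\eta$ such that
\begin{equation}\label{chaos}
\varrho_t(a,b)^2\,|\dot Q_t(a,b)|\le K\sqrt{(\kappa_a^2+\kappa_b^2)(\dot q_a+\dot q_b)}
\end{equation}
for almost every $t$ at which $q_a,q_b\ge1/3$ and $\varrho_t(a,b)\le1/3$.
\end{lemma}

\begin{proof}
For almost every $t$, let $(U,V)$ be a centered Gaussian vector with covariance $\dot G_t$. Put $\tilde V^a=\lambda(q_a)V^a$ and $\kappa_a=\|U^a-\tilde V^a\|_{L^2}$. Both $U^a$ and $\tilde V^a$ have variance $\dot q_a$, so $\kappa_a^2=2\dot q_a-2\lambda(q_a)\dot\Theta_t(a,a)$. Hence
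$$
\int_0^1\frac{\kappa_a^2}{2\lambda(q_a)}dt=\ME-\Theta_1(a,a)\le2\eta.
$$

Next let $g=1-\lambda(q_a)\lambda(q_b)\xi''(Q_t(a,b))$. Then
$$
|g\,\dot Q_t(a,b)|=|\e U^aU^b-\e\tilde V^a\tilde V^b|\le\kappa_a\sqrt{\dot q_b}+\kappa_b\sqrt{\dot q_a}.
$$
It remains to show that $g\ge c\varrho_t(a,b)^2$. Our assumptions give $Q_t(a,b)\ge1/4$. Let $u,v,x$ be the logarithms of $q_a,q_b,Q_t(a,b)$, so that $x\le(u+v)/2$. The series $\xi''$ has nonnegative coefficients, at least two of them nonzero. Thus $\phi(u)=\log\xi''(e^u)$ has $\phi',\phi''\ge c$ on $[\log\frac14,0]$, and
$$
-\log(1-g)=\frac{\phi(u)+\phi(v)}2-\phi(x)\ge c(u-v)^2+c\Bigl(\frac{u+v}2-x\Bigr).
$$
The right side is at least $c\varrho_t(a,b)^2$, because $\varrho_t(a,b)^2=(\sqrt{q_a}-\sqrt{q_b})^2+2(\sqrt{q_aq_b}-Q_t(a,b))$.
\end{proof}

By an interval we mean a set of consecutive indices. Suppose that $\varrho_s(a,b)\ge\theta$. The {\it $\theta$-arc} from $a$ toward $b$ at time $s$ is the interval that runs from $a$, in the direction of $b$, to the first index at distance at least $\theta$ from $a$. Its diameter is at least $\theta$, and its points are within $\theta+2\sqrt\eta$ of $a$.

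The second lemma says that if an interval stays small for a long time, then every point of some subinterval pays for it.

\begin{lemma}\label{lem2}
Let $16\sqrt\eta\le\theta\le r\le1/3$ and $s<t$. Let $I$ be an interval with $q_a(s)\ge1/3$ on $I$ and
$$
\diam_sI\ge\theta,\qquad\diam_tI\le r,\qquad\Delta:=\max_{a\in I}\bigl(q_a(t)-q_a(s)\bigr)\ge8r^2.
$$
Then there is an interval $J\subset I$ with $\diam_sJ\ge\theta/8$ such that $\int_s^t\kappa_a^2\ge c\theta^4\Delta$ for all $a\in J$.
\end{lemma}

\begin{proof}
The increments $M_t^a-M_s^a$, for $a\in I$, are within $r$ of each other in $L^2$. Hence $q_a(t)-q_a(s)\ge(\sqrt\Delta-r)^2\ge\Delta/3$ for all $a\in I$.

Take two points of $I$ at distance at least $\theta$ at time $s$, and let $J,J'$ be the $\theta/8$-arcs from each toward the other. Let $a\in J$ and $b\in J'$. Their distance lies in $[\theta/2,r]$ throughout $[s,t]$. Let $x\ge2\Delta/3$ be the increment of $q_a+q_b$ over $[s,t]$. Since $2Q(a,b)=q_a+q_b-\varrho(a,b)^2$, the increment of $Q(a,b)$ is at least $(x-r^2)/2\ge x/4$. Integrating \eqref{chaos} and using Cauchy--Schwarz,
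$$
\frac{\theta^2x}{16}\le K\Bigl(x\int_s^t(\kappa_a^2+\kappa_b^2)\Bigr)^{1/2}.
$$
So $\int_s^t(\kappa_a^2+\kappa_b^2)\ge c\theta^4\Delta$ for every $a\in J$ and every $b\in J'$. Either all points of $J$ or all points of $J'$ must then contribute at least half of this bound.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop3}]
Define
$$
r^4=\eta e^{11\ell},\qquad\beta=e^\ell,\qquad m=\lceil\ell\rceil,\qquad\theta_i=8^{-i}r/4.
$$
As $\eta\to0$ we have $r\to0$, and eventually $\beta\ge8$, $\beta^{m+1}r^2\ge1$ and $\theta_m\ge16\sqrt\eta$. Moreover $\beta\eta/\theta_m^4\to0$, because $1+4\log8<11$.

Call $(I,s)$ a {\it state} if $I$ is an interval with $r/4\le\diam_sI\le r$ and $q_a(s)\ge1/3$ on $I$. A state has at least two points. We construct states with nested intervals and nondecreasing times.

{\bf Step 1:} We find the first state. Let $s_0$ be the first time at which $q_0\ge1/2$ and the whole chain has diameter at least $r$. Either $q_0(s_0)=1/2$, or the diameter at $s_0$ equals $r$. In the second case,
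$$
\sqrt\rho\le\varrho_1(0,n)\le r+\sqrt{1-q_0(s_0)}+\sqrt{1-q_0(s_0)+2r}.
$$
In both cases $1-q_0(s_0)\ge\rho/5$. Some index is at distance at least $r/2$ from $0$ at time $s_0$. The $r/4$-arc $I_0$ from $0$ toward it gives a state $(I_0,s_0)$, and
\begin{equation}\label{start}
1-q_a(s_0)\ge\rho/6\quad\mbox{for all }a\in I_0.
\end{equation}

{\bf Step 2:} Given a state $(I,s)$, we find an interval $J\subset I$ and a time $t\ge s$ such that either $t=1$ or $\diam_tJ=r$, and
\begin{equation}\label{stage}
q_a(t)-q_a(s)\le\beta r^2+\frac{K\beta}{\theta_m^4}\int_s^t\kappa_a^2\quad\mbox{for all }a\in J.
\end{equation}

We define nested intervals $J_i$ with $\diam_sJ_i\ge\theta_i$, starting from $J_0=I$. Let $t_i\ge s$ be the first time at which $J_i$ has diameter $r$, or $1$ if there is none. Put $\Delta_i=\max_{a\in J_i}(q_a(t_i)-q_a(s))$ and $\Delta_{-1}=r^2$. If $\Delta_i\le\beta\Delta_{i-1}$, stop and take $(J,t)=(J_i,t_i)$.

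Otherwise $\Delta_i>\beta^{i+1}r^2\ge8r^2$, which forces $i<m$ since $\Delta_i\le1$. Lemma \ref{lem2} on $[s,t_i]$ then gives $J_{i+1}\subset J_i$ with $\diam_sJ_{i+1}\ge\theta_{i+1}$ and $\int_s^{t_i}\kappa_a^2\ge c\theta_m^4\Delta_i$ on $J_{i+1}$. Note that $t_{i+1}\ge t_i$.

If we stop at $i=0$, the left side of \eqref{stage} is at most $\beta r^2$. If we stop at $i\ge1$, it is at most $\beta\Delta_{i-1}\le K\beta\theta_m^{-4}\int_s^t\kappa_a^2$. This proves \eqref{stage}.

{\bf Step 3:} If $t<1$, take two points of $J$ at distance $r$ at time $t$. The $r/4$-arcs from each toward the other are disjoint. The one with fewer points, together with $t$, is the next state, and it has at most half as many points as $I$.

So we reach $t=1$ after at most $\log_2(n+1)$ states. Pick $a$ in the last interval $J$. It belongs to all the earlier ones, and the time intervals partition $[s_0,1]$. Summing \eqref{stage} and using \eqref{start} and Lemma \ref{lem1},
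$$
\frac\rho6\le\beta r^2\log_2(n+1)+\frac{K\beta\eta}{\theta_m^4}.
$$
The last term tends to zero and $\beta r^2=\eta^{1/2}e^{6.5\ell}$. This proves the proposition.
\end{proof}

\subsection{The upper bound}

Let $\cO_N$ be the set of orthogonal pairs $X=(\sigma^1,\sigma^2)$ in $S_N$. We again need two lemmas. The first connects one pair of arbitrarily high peaks.

\begin{lemma}\label{lem3}
For small $\eta>0$ there is $L\le\exp(K\eta^{-1/2})$ with the following property. For every $\eta_0>0$, with probability tending to one, some $(\sigma^1,\sigma^2)\in\cO_N\cap\cL(\eta_0)^2$ satisfies $d_{\eta/2}(\sigma^1,\sigma^2)\le L$.
\end{lemma}

The second says that the landscape looks the same from all orthogonal pairs of peaks. Equip $C(S_N)\times\cO_N$ with the distance $\max(\|h-h'\|_\infty/N,\|X-X'\|/\sqrt N)$. The orthogonal group acts on this space by isometries.

\begin{lemma}\label{lem4}
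For every $\eps>0$ there is $\eta_0>0$ such that the following holds for each $\alpha>0$ and all large $N$. Let $\cB_1,\cB_2$ be invariant Borel subsets of $C(S_N)\times\cO_N$. Suppose that for $i=1,2$,
$$
\p\bigl(\exists X\in\cO_N\cap\cL(\eta_0)^2:(H_N,X)\in\cB_i\bigr)\ge\alpha.
$$
Then the distance between $\cB_1$ and $\cB_2$ is at most $3\eps$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm1}$(ii)$]
Take $L$ from Lemma \ref{lem3}. Consider the pairs $(h,X)$ in which $h$ is $K_0\sqrt N$-Lipschitz, and define $d_\eta$ using $h$ in place of $H_N$. Let $\cB_1$ consist of those with $d_{\eta/2}(X)\le L$ and $\cB_2$ of those with $d_\eta(X)>L+1$.

If $\eps$ is a small enough multiple of $\eta$, these sets are more than $3\eps$ apart. Indeed, a path for $(h,X)\in\cB_1$, extended by two short geodesics, shows that $d_\eta\le L+1$ for every pair within $4\eps$ of $(h,X)$. Take $\eta_0\le\eta$ from Lemma \ref{lem4}. By Lemma \ref{lem3} and \eqref{Lip}, the probability in Lemma \ref{lem4} tends to one for $\cB_1$. It must therefore tend to zero for $\cB_2$. So, with probability tending to one, every orthogonal pair in $\cL(\eta_0)$ satisfies $d_\eta\le L+1$.

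Now let $\eta'=\eta_0/2$ and fix a large $m$. Diagonal paths \eqref{G} show that $(I,(\ME,\dots,\ME))\in\cA_m$. By Theorem \ref{thm2}$(i)$, with probability tending to one $\cL(\eta')$ contains $m$ points whose mutual overlaps are at most $1/m$ in absolute value. Their overlap matrix has norm at most $2$. Hence, for any $\sigma^1,\sigma^2\in\cL(\eta')$, one of them has overlap at most $2/\sqrt m$ in absolute value with both. We can move this point by $O(\sqrt{N/m})$, staying in $\cL(\eta_0)$, to make it orthogonal to $\sigma^1$, and likewise for $\sigma^2$. Therefore $d_\eta(\sigma^1,\sigma^2)\le2L+3$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem3}]
Let $\delta>0$ be small. For $q\in[0,1]$, put $b_q=e^{q/\delta}$ and define on $\mathbb R$
$$
A_q(v)=e^{-b_q|v|}(1-|v|)_+,\qquad Q_q(v)=\int_0^qA_s(v)\,ds,\qquad B_q(v)=\frac{\xi''(Q_q(v))}{\xi''(q)}A_q(v).
$$
The functions $A_q$ and $B_q$ are positive definite, equal $1$ at $v=0$, and vanish for $|v|\ge1$. Let $U_q,V_q$ be the stationary Gaussian processes obtained from one white noise by the Fourier multipliers $\hat A_q^{1/2}$ and $\hat B_q^{1/2}$. Their covariances are $A_q$ and $B_q$.

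The transform $\hat A_q$ is the convolution of $2b_q/(b_q^2+\omega^2)$ with a fixed probability density, and $b_q\ge1$. So $\hat A_q(\omega)\ge cb_q/(b_q^2+\omega^2)$. With $F=A_q-B_q$, this gives
$$
\e(U_q(v)-V_q(v))^2=\frac1{2\pi}\int\bigl(\hat A_q^{1/2}-\hat B_q^{1/2}\bigr)^2\le\frac1{2\pi}\int\frac{\hat F^2}{\hat A_q}\le K\int\bigl(b_qF^2+b_q^{-1}F'^2\bigr).
$$
Since $|A_s'(v)|\le2b_se^{-b_s|v|}$, we have $|Q_q'(v)|\le2\delta b_q$. As $Q_q(0)=q$, it follows that
$$
|F(v)|\le K\delta b_q|v|e^{-b_q|v|},\qquad|F'(v)|\le K\delta b_q(1+b_q|v|)e^{-b_q|v|}.
$$
Therefore $\|U_q(v)-V_q(v)\|_{L^2}\le K\delta$ for all $q$ and $v$.

We next make the two processes agree at $v=0$ and $v=1$. The pairs $(U_q(0),U_q(1))$ and $(V_q(0),V_q(1))$ are both orthonormal in the Gaussian Hilbert space. Rotate $V_q(0)$ to $U_q(0)$ in the plane that they span. Then rotate the image of $V_q(1)$ to $U_q(1)$ in the same way, which fixes $U_q(0)$. The composition $O_q$ is an isometry within $K\delta$ of the identity.

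Let $n=\lceil\eta^{-4}e^{1/\delta}\rceil$ and let $\dot G_q$ be the covariance matrix of
$$
\Bigl(\bigl(U_q(a/n)\bigr)_{0\le a\le n},\ \bigl(\sqrt{\xi''(q)}\,O_qV_q(a/n)\bigr)_{0\le a\le n}\Bigr).
$$
Since $\xi''(q)B_q=\partial_q\xi'(Q_q)$, its integral is a path of the form \eqref{G}. For this path,
$$
C_{0,n}=0,\qquad C_{a,a+1}\ge1-2\delta\eta^4,\qquad\Theta_1(a,a)\ge\ME-K\delta^2,\qquad\Theta_1(0,0)=\Theta_1(n,n)=\ME.
$$

Choose $\delta=c\sqrt\eta$ so that $K\delta^2\le\eta/8$, and apply Theorem \ref{thm2}$(i)$ with $\eps$ small in terms of $\eta$ and $\eta_0$. Move one endpoint by $O(\eps\sqrt N)$ to make the endpoints exactly orthogonal. We obtain a chain in $\cL(\eta/4)$ with steps at most $\eta^2\sqrt N$ and endpoints in $\cL(\eta_0)$. By \eqref{Lip}, the geodesics between consecutive points stay in $\cL(\eta/2)$. So $L=n$ works.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem4}]
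For $h\in C(S_N)$, let $\mu_h$ be the Gibbs measure on $\cO_N$ with density proportional to $\exp N(h(\sigma^1)+h(\sigma^2))$ relative to the invariant measure. If $h$ is $K\sqrt N$-Lipschitz, a sample from $\mu_h$ maximizes $h(\sigma^1)+h(\sigma^2)$ up to $o(N)$, with probability tending to one. This is because a ball of radius $\gamma\sqrt N$ in $\cO_N$ has measure at least $(c\gamma)^{2N}$.

Let $\mathbb Q$ be the law of $(H_N,Y)$, where $Y$ is sampled from $\mu_{H_N}$. Let $\theta=\eps/5$ and let $\cB_i^\eps$ be the $\eps$-neighborhood of $\cB_i$. We claim that, for small $\eta_0$ and large $N$,
\begin{equation}\label{mass}
\mathbb Q(\cB_i^\eps)\ge e^{-3\theta^2N}.
\end{equation}

On the event in the hypothesis, select $X=(\sigma^1,\sigma^2)$ measurably as a function of $H_N$. Let $\tilde H$ be an independent copy of $H_N$, and set
$$
\phi(\sigma)=N\sum_{a=1}^2\xi(R(\sigma,\sigma^a)),\qquad H^0=\sqrt{1-\eta_0}\,H_N+\sqrt{\eta_0}\,\tilde H,\qquad H'=H^0+\theta\sqrt{\eta_0}\,\phi.
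$$
Then $H^0$ has the law of $H_N$, and $\tilde H(\sigma^a)$ is of order $\sqrt N$. So, outside an event of vanishing probability, $H'$ is $K\sqrt N$-Lipschitz and
$$
\max H^0\le N(\ME+\eta_0),\qquad H^0(\sigma^a)\ge N(\ME-K\eta_0),\qquad\|H'-H_N\|_\infty\le K\sqrt{\eta_0}N.
$$

Compare a sample $Y=(Y^1,Y^2)$ from $\mu_{H'}$ with $X$. Since $\phi(\sigma^a)=N$, with probability tending to one,
$$
\phi(Y^1)+\phi(Y^2)\ge N\bigl(2-K\sqrt{\eta_0}/\theta\bigr).
$$
On the unit disc, $\xi(r)+\xi(s)\le1$, with equality only at $(\pm1,0)$ and $(0,\pm1)$. For small $\eta_0$, it follows that $Y$ is within $\eps\sqrt N$ of one of the eight pairs obtained from $X$ by changing signs and order. These operations preserve $\mu_{H'}$, as $H'$ is even. Hence $(H',Y)\in\cB_i^\eps$ with probability at least $\alpha/10$.

Given $H_N$, the law of $\tilde H+\theta\phi$ has density $h\mapsto\exp(\theta h(\sigma^1)+\theta h(\sigma^2)-\theta^2N)$ with respect to the law of $\tilde H$. At $h=\tilde H+\theta\phi$, this density is at most $e^{2\theta^2N}$ with probability tending to one. Removing the shift replaces $H'$ by $H^0$ and proves \eqref{mass}.

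Now fix $Y_0\in\cO_N$ and let $\nu$ be the conditional law of $H_N$ given $Y=Y_0$ under $\mathbb Q$. Its density with respect to the law of $H_N$ is proportional to the exponential of a linear functional minus the logarithm of the partition function. The latter is convex and Lipschitz, so \eqref{conc} applies to $\nu$.

The orthogonal group preserves $\mathbb Q$ and $\cB_i^\eps$, and it is transitive on $\cO_N$. By \eqref{mass}, each section $\{h:(h,Y_0)\in\cB_i^\eps\}$ therefore has $\nu$-measure at least $e^{-3\theta^2N}$. Apply \eqref{conc} to the distance from the first section and to its negative. This shows that the two sections are within $2\sqrt6\,\theta N\le\eps N$ of each other in the supremum norm. Hence $\cB_1$ and $\cB_2$ are within $3\eps$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} P. M. Aronow and P. Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103.

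\bibitem{AM} T. Aspelmeier and M. A. Moore. Free energy barriers in the Sherrington--Kirkpatrick model. arXiv:2111.06753.

\bibitem{AC} A. Auffinger and W.-K. Chen. On the energy landscape of spherical spin glasses. {\it Adv. Math.} 330 (2018).

\bibitem{AZ} A. Auffinger and Y. Zhou. On properties of the spherical mixed vector $p$-spin model. arXiv:2007.06019.

\bibitem{BSZ} G. Ben Arous, E. Subag and O. Zeitouni. Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime. {\it Comm. Pure Appl. Math.} 73 (2020). Numbering as in the arXiv version.

\bibitem{HBC} H.-B. Chen. Free energy of spherical vector spin glasses. arXiv:2611.00710.

\bibitem{CHI} H.-B. Chen, F.-H. Ho and V. Issa. A formula for the free energy of non-convex vector spin glasses. arXiv:2610.18744.

\bibitem{ChenSen} W.-K. Chen and A. Sen. Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. {\it Comm. Math. Phys.} 350 (2017).

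\bibitem{CS} A. Crisanti and H.-J. Sommers. The spherical $p$-spin interaction spin glass model: the statics. {\it Z. Phys. B} 87 (1992).

\bibitem{AMS} A. El Alaoui, A. Montanari and M. Sellke. Optimization of mean-field spin glasses. {\it Ann. Probab.} 49 (2021).

\bibitem{FPV} S. Franz, G. Parisi and M. A. Virasoro. Free-energy cost for ultrametricity violations in spin glasses. {\it Europhys. Lett.} 22 (1993).

\bibitem{Guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. {\it Comm. Math. Phys.} 233 (2003).

\bibitem{HS} B. Huang and M. Sellke. Optimization algorithms for multi-species spherical spin glasses. {\it J. Stat. Phys.} 191 (2024).

\bibitem{JT} A. Jagannath and I. Tobasco. Low temperature asymptotics of spherical mean field spin glasses. {\it Comm. Math. Phys.} 352 (2017).

\bibitem{Ko1} J. Ko. Free energy of multiple systems of spherical spin glasses with constrained overlaps. arXiv:1806.09772.

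\bibitem{Ko2} J. Ko. The Crisanti--Sommers formula for spherical spin glasses with vector spins. arXiv:1911.04355.

\bibitem{KA} F. Kubo and T. Ando. Means of positive linear operators. {\it Math. Ann.} 246 (1980).

\bibitem{Ledoux} M. Ledoux. {\it The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Montanari} A. Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. {\it Proc. FOCS} (2019).

\bibitem{PT} D. Panchenko and M. Talagrand. On the overlap in the multiple spherical SK models. {\it Ann. Probab.} 35 (2007).

\bibitem{RM} G. J. Rodgers and M. A. Moore. Distribution of barrier heights in infinite-range spin glass models. {\it J. Phys. A} 22 (1989).

\bibitem{Subag} E. Subag. Following the ground states of full-RSB spherical spin glasses. {\it Comm. Pure Appl. Math.} 74 (2021).

\bibitem{Tal06} M. Talagrand. Free energy of the spherical mean field model. {\it Probab. Theory Related Fields} 134 (2006).

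\end{thebibliography}

\end{document}
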